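\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Borel summability of confluent conformal blocks\\ at arbitrary central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lisovyy, Nagoya and Roussillon identified the rank 1 irregular Virasoro conformal block at infinity with a confluent limit of the regular 4-point block. Theirs is an identity of formal series. We prove that this series is Borel summable for every complex central charge $c$ and all values of the other parameters. The sectors of summability are explicit, and they cannot be widened if $\Re c\le13$. For $c\le1$, which includes the Painlev\'e V case, we also prove that the regular blocks converge to the Borel sum as analytic functions.
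\end{abstract}

\section{Introduction and description of results}

At an irregular singularity, a Virasoro conformal block (CB) is defined by a series that diverges in general. We show that in rank 1 this series determines a canonical analytic function, whatever the central charge. Our notation is close to that of \cite{LNR}.

\subsection{Regular conformal blocks}

Write $c=1-6Q^2$, $Q=\beta-\beta^{-1}$, and $\Delta(\theta)=\theta^2-Q^2/4$, $\Delta_j=\Delta(\theta_j)$. Replacing $\beta$ by one of $\pm\beta^{\pm1}$, we may assume that
\[
\omega:=\arg\beta\in[0,\pi/2].
\]
Then $\omega=0$ means $c\le1$, and $\omega>\pi/4$ means $\Re c>13$.

Let $\mathsf F(\theta_\infty,\theta_1,\theta_t,\theta_0;\sigma;q)=1+O(q)$ be the 4-point CB with internal momentum $\sigma$, divided by its leading power of $q$. It satisfies the braiding relation
\begin{equation}\label{braid}
\mathsf F(\theta_\infty,\theta_1,\theta_t,\theta_0;\sigma;s)=(1-s)^{\Delta_0-\Delta_t-\Delta(\sigma)}\,
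\mathsf F\bigl(\theta_1,\theta_\infty,\theta_t,\theta_0;\sigma;\tfrac{s}{s-1}\bigr).
\end{equation}
For Young diagrams $\lambda,\mu$, with arm and leg lengths $a$ and $l$, put
\[
Z_{\lambda\mu}(\theta)=\prod_{\square\in\lambda}\bigl(\beta^{-1}(a_\lambda+\tfrac12)+\beta(l_\mu+\tfrac12)+\theta\bigr)
\prod_{\square\in\mu}\bigl(\beta^{-1}(a_\mu+\tfrac12)+\beta(l_\lambda+\tfrac12)-\theta\bigr).
\]
Let $w_\square=\beta^{-1}(j-\frac12)-\beta(i-\frac12)$ be the content of the box $(i,j)$. The AGT formula \cite{AGT}, proved in \cite{AFLT}, reads
\begin{equation}\label{agt}
\begin{gathered}
\mathsf F=(1-q)^{2(\theta_t-\frac Q2)(\theta_1-\frac Q2)}\sum_{\lambda,\mu}\mathcal F_{\lambda\mu}\,q^{|\lambda|+|\mu|},\\
\mathcal F_{\lambda\mu}=\frac{\prod_{\square\in\lambda}P(w_\square+\sigma)\prod_{\square\in\mu}P(w_\square-\sigma)}
{Z_{\lambda\lambda}(\frac Q2)Z_{\mu\mu}(\frac Q2)Z_{\lambda\mu}(2\sigma+\frac Q2)Z_{\lambda\mu}(2\sigma-\frac Q2)},
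\end{gathered}
\end{equation}
where $P(w)=((w+\theta_t)^2-\theta_0^2)((w+\theta_1)^2-\theta_\infty^2)$.

\subsection{Confluent conformal blocks of the 2nd kind}

Nagoya \cite[Theorem 2.12]{N15} constructed a unique normalized vertex operator $W^{\Delta_t}_{\theta_*,\nu}(t)$ between the rank 1 Whittaker modules with parameters $(\theta_*,\frac14)$ and $(\frac{\theta_*}2-\nu,\frac14)$. Its matrix element is the confluent CB of the 2nd kind,
\[
\langle\theta_*,\tfrac14|W^{\Delta_t}_{\theta_*,\nu}(t)|\Delta_0\rangle
=t^{\frac{\theta_*^2}2-2\nu^2}e^{(\frac{\theta_*}2+\nu)t}\,\hat\cD(t),\qquad
\hat\cD(t)=\sum_{k\ge0}\cD_kt^{-k},\quad \cD_0=1.
\]
The $\cD_k$ are polynomials in $\nu,\theta_*,\Delta_0,\Delta_t,c$. They are multiplied by $(-1)^k$ when $(\nu,\theta_*)$ is replaced by $(-\nu,-\theta_*)$. Following Gaiotto and Teschner \cite{GT}, consider
\begin{equation}\label{RL}
R_\Lambda(t)=\Bigl(1-\frac\Lambda t\Bigr)^{(\frac{\theta_*}2+\nu)\Lambda+\frac{\theta_*^2}4+\Delta_t-\nu^2}
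\mathsf F\Bigl(\theta_0,\frac{\Lambda+\theta_*}2,\theta_t,\frac{\Lambda-\theta_*}2;\frac\Lambda2+\nu;\frac\Lambda t\Bigr).
\end{equation}
Theorem A of \cite{LNR} (see \cite{NN} for a proof by screening integrals) states that, for each power of $t^{-1}$ separately,
\begin{equation}\label{formal}
\lim_{\Lambda\to\infty}R_\Lambda(t)=\hat\cD(t).
\end{equation}
The last section of \cite{LNR} raises the problem of giving the right side an analytic meaning.

\subsection{Borel sums and analytic confluence}

Introduce the Borel transform and a set of directions:
\[
g(\xi)=\sum_{k\ge0}\cD_k\frac{\xi^k}{k!},\qquad
\mathcal A_c=\begin{cases}
(0,\pi)+\pi\Z,& c\le1,\\
\{\alpha:|\alpha|<\min(\omega,\frac\pi4)\}+\pi\Z,& c\in\C\setminus(-\infty,1].
\end{cases}
\]

\begin{mainthm}\label{thA}
Let $c,\theta_0,\theta_t,\theta_*,\nu$ be arbitrary complex numbers.
\begin{enumerate}
\item[(i)] The series $g$ converges near $0$. It continues analytically along every ray from $0$ that is not contained in $\beta\R\cup\beta^{-1}\R$.
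\item[(ii)] The series $\hat\cD$ is Borel summable in every direction $\alpha\in\mathcal A_c$. That is, $|g(re^{i\alpha})|\le Ce^{Cr}$ for $r\ge0$, locally uniformly in $\alpha\in\mathcal A_c$.
\item[(iii)] If $\Re c\le13$, then each ray bounding $\mathcal A_c$ contains a singular point of $g$ for suitable $\theta_0,\theta_t,\theta_*,\nu$.
\end{enumerate}
\end{mainthm}

Consequently the Borel sum
\[
\cS_\alpha(t)=t\int_0^{\infty e^{i\alpha}}e^{-t\xi}g(\xi)\,d\xi
\]
is holomorphic for $\Re(te^{i\alpha})>C$. As $\alpha$ runs through a component of $\mathcal A_c$, these functions glue together near infinity on a sector of opening $\pi+2\min(\omega,\frac\pi4)$, or $2\pi$ if $c\le1$. By Watson's theorem, the result is the only function on that sector with Gevrey-1 asymptotic expansion $\hat\cD$.

For $c\le1$ the limit \eqref{formal} itself becomes a limit of functions.

\begin{mainthm}\label{thB}
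Let $c\le1$ and $\alpha\notin\pi\Z$, and let $\Lambda\to\infty$ along the ray $-e^{-i\alpha}\R_+$. There is a constant $C$ such that $R_\Lambda$ is holomorphic in the neighborhood $|1-t/\Lambda|>e^{C/|\Lambda|}$ of $t=\infty$ for all large $\Lambda$, and
\[
\lim_{\Lambda\to\infty}R_\Lambda(t)=\cS_\alpha(t)
\]
locally uniformly in the half-plane $\Re(te^{i\alpha})>C$.
\end{mainthm}

For $c=1$ and $-\pi<\arg\Lambda<0$, this justifies the limit of the individual CBs that is taken formally in \cite[Subsection 3.5]{LNR}.

\subsection{Earlier work and methods}

For integer numbers of screening charges, $\hat\cD$ is the asymptotic expansion of a finite-dimensional integral \cite{NN,N26}, and Adachi \cite{Ad} computed Stokes matrices for double integrals of this type. Nagoya \cite{N26} also gave a combinatorial formula for all $\cD_k$. Lenells and Roussillon \cite{LR} constructed candidates for the sectorial blocks from confluent limits of the fusion kernel. The convergence of regular solutions to Borel sums under confluence is classical for the hypergeometric equation \cite{Ra,HM}.

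The proof of Theorem \ref{thA}(ii) has three parts.

Section \ref{sec2} treats $\Re c>13$ by an energy estimate for the BPZ equation \cite{BPZ} in the Borel plane. Solving a transport equation in the Borel plane is an idea familiar from exact WKB analysis \cite{Ni}.

Section \ref{sec3} treats $\Re c\le13$, $c\notin(-\infty,1]$, where that estimate fails. Each of the two BPZ equations is dissipative in one direction of the $t$-plane, and we come in from infinity by using them alternately.

Section \ref{sec4} treats $c\le1$, where these two directions are opposite. There we bound the sum \eqref{agt} by means of the hook integral of Logan--Shepp and Vershik--Kerov \cite{LS,VK}, which was brought into gauge theory in \cite{NO}, and we extrapolate in the instanton number. Le Floch \cite{LF} studied the convergence of such sums for fixed parameters. What we need is a bound uniform in $\Lambda$.

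Throughout, $C$ and $M$ denote positive constants that may change from line to line. We write $\T=\R/2\pi\Z$. A prime on a function of $\phi\in\T$ denotes its derivative, and $\|\cdot\|$ is the norm of $L^2(\T)$.

\section{The BPZ equation}\label{sec2}

\subsection{Formal solution}

Let $b\in\{\pm\beta^{\pm1}\}$. Put $Q_b=b-b^{-1}$, $\nu_\pm=\nu\pm\frac{\theta_*}2$, $V=x\partial_x$, and
\begin{align*}
\cH={}&x^{-1}\bigl[(\nu_-+bV)(\nu_-+bV-Q_b)-\Delta_0\bigr]\\
&+x\bigl[(\nu_++bV)(\nu_++bV+Q_b)-\Delta_t\bigr]-2bV(2\nu+bV).
\end{align*}
The coefficient of $V^2$ in $\cH$ is $b^2(x-2+x^{-1})$, and the coefficient of $V$ vanishes at $x=1$. We use the BPZ equation in the form
\begin{equation}\label{bpz}
t\partial_t\psi=(btV+\cH)\psi .
\end{equation}

\begin{prop}\label{pformal}
Equation \eqref{bpz} has a unique formal solution $\sum_{k\ge0}\psi_k(x)t^{-k}$ with $\psi_0=1$ and $\psi_k\in\C[x,x^{-1}]$. Only powers $x^n$ with $|n|\le k$ occur in $\psi_k$, and their coefficients are at most $C^kk!$ in modulus. Moreover, $\psi_k(1)=\cD_k$.
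\end{prop}

\begin{proof}
The equation is equivalent to
\begin{equation}\label{rec}
bV\psi_{k+1}=-(k+\cH)\psi_k .
\end{equation}
This determines $\psi_{k+1}$ up to its constant term, provided the right side has no constant term. The constant term of $\cH\psi_k$ involves only the coefficients of $x^{\pm1}$ in $\psi_k$. So the proviso is void for $k=0$, and it determines the constant term of $\psi_k$ for $k\ge1$. The operator $\cH$ multiplies the coefficient of $x^n$ by $O(1+n^2)$, and inverting $V$ divides by $n$, where $|n|\le k+1$. Hence each step increases the largest coefficient by a factor of at most $C(k+1)$.

Both $\psi_k(1)$ and $\cD_k$ are polynomials in $\nu_\pm,\Delta_0,\Delta_t,b^{\pm1}$. It therefore suffices to compare them on the Zariski dense set
\begin{equation}\label{screen}
\nu_-=\alpha_0+N_1b,\quad \nu_+=-\alpha_t-N_2b,\quad \Delta_0=\alpha_0(\alpha_0-Q_b),\quad\Delta_t=\alpha_t(\alpha_t-Q_b),
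\end{equation}
where $b,\alpha_0,\alpha_t>0$ and $N_1,N_2\in\Z_{\ge0}$. Let $N=N_1+N_2$ and $\Im t>0$. Consider
\[
\begin{gathered}
Z(u,t)=\int\Pi\,w\,d^Ns,\qquad \Pi=\prod_{i=1}^N(u-s_i),\\
w=\prod_is_i^{2b\alpha_0}(s_i-t)^{2b\alpha_t}e^{-bs_i}\prod_{i<j}(s_j-s_i)^{2b^2},
\end{gathered}
\]
with $N_1$ ordered variables on $\R_+$ and $N_2$ on $t+\R_+$. Put $m_0=2b\alpha_tN_1+2b\alpha_0N_2+2b^2N_1N_2$. By \cite[Theorem 3.4 and Corollary 3.5]{N26}, rewritten in the variable $t$, the expansion of $\int w\,d^Ns$ as $t\to i\infty$ is
\begin{equation}\label{DF}
\mathrm{const}\cdot t^{m_0}e^{-bN_2t}\,\hat\cD(t).
\end{equation}

We now use a standard integration by parts (compare \cite{FR}). The functions $\sum_i\partial_{s_i}\bigl(\Pi w/(u-s_i)\bigr)$ and $\sum_i\partial_{s_i}(\Pi w)$ have zero integral. With $X=\int\Pi w\sum_i2b\alpha_0s_i^{-1}d^Ns$, partial fractions turn these two facts into
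\[
b^2Z_{uu}-bZ_u+\frac{2b\alpha_0Z_u+X}u+\frac{2b\alpha_tZ_u-Z_t}{u-t}=0,\qquad X=Z_u+Z_t+bNZ .
\]
In the variables $z=u/t$ and $t$ this becomes
\[
t\partial_tZ=z(z-1)\Bigl[b^2Z_{zz}+\Bigl(\frac{2b\alpha_0+1}z+\frac{2b\alpha_t+1}{z-1}-bt\Bigr)Z_z\Bigr]+bNt(z-1)Z .
\]
Substitute $x=z/(z-1)$ and $Z=\mathrm{const}\cdot t^{m_0+N}e^{-bN_2t}z^{N_1}(z-1)^{N_2}\psi$. Applying the right side to $z^{N_1+n}(z-1)^{N_2-n}$, which corresponds to $\psi=x^n$, one obtains \eqref{bpz}.

The coefficients in the large $t$ expansion of $\psi$ are polynomials in $z^{-1}=1-x^{-1}$ and $(z-1)^{-1}=x-1$, and the leading one is $1$. So they are the $\psi_k$. At $x=1$, that is $z=\infty$, the expansion equals $\hat\cD$ by \eqref{DF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}(iii)]
For $N_1=1$, $N_2=0$, formula \eqref{DF} gives
\[
g(\xi)={}_2F_1(-2b\alpha_t,1+2b\alpha_0;1;\xi/b).
\]
By polynomiality this holds for all complex $\alpha_0,\alpha_t$ and $b\ne0$ in \eqref{screen}. Generically $\xi=b$ is a singular point. If $\omega\le\pi/4$, the rays bounding $\mathcal A_c$ are the rays through $b=\pm\beta^{\pm1}$.
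\end{proof}

\subsection{Continuation in the Borel plane}

By Proposition \ref{pformal}, the series $\Phi(x,\xi)=\sum_k\psi_k(x)\xi^k/k!$ converges for small $\xi$, uniformly for $x$ in any given compact subset of $\C^*$. We have $\Phi(1,\xi)=g(\xi)$, and \eqref{rec} becomes
\begin{equation}\label{borel}
(bV+\xi)\partial_\xi\Phi+\cH\Phi=0 .
\end{equation}
Fix $\alpha$ with $b^{\pm1}e^{i\alpha}\notin\R$ and put $\varkappa=be^{i\alpha}/|b|$. Restrict $x$ to the circle
\[
x=\frac z{z-1},\qquad z=\tfrac12+\varkappa y,\qquad y=-\tfrac12\cot\tfrac\phi2,\qquad\phi\in\T .
\]
It winds once around $0$ and passes through $x=1$ at $\phi=0$. For $\varkappa=i$ it is the unit circle $x=e^{i\phi}$. Put
\[
p=4\sin^2\tfrac\phi2,\qquad v=\varkappa\cos^2\tfrac\phi2-\varkappa^{-1}\sin^2\tfrac\phi2\ne0 .
\]
Then $\partial_y=p\partial_\phi$, $V=-v\partial_\phi$ and $x-2+x^{-1}=p/(\varkappa v)$. Along $\xi=\xi_0+re^{i\alpha}$, equation \eqref{borel} reads
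\[
(\partial_\phi+m)\partial_r\Phi=|b|p\Phi''+l_1\Phi'+l_0\Phi,\qquad m=-\frac{\xi}{bv},
\]
where $l_0,l_1$ are smooth functions of $\phi$ alone. For $\chi=\Phi'+m\Phi$ we get
\begin{equation}\label{chi}
\partial_r\chi=|b|p\chi'-|b|pm\Phi'+l_1\Phi'+\bigl(l_0+\partial_rm-|b|pm'\bigr)\Phi .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thA}(i)]
Since $\int_\T m\,d\phi=\pm2\pi i\xi/b$, the operator $\partial_\phi+m:H^{k+1}(\T)\to H^k(\T)$ is invertible for $\xi\notin b\Z$. Thus \eqref{chi} has the form $\partial_r\chi=|b|p\chi'+B(\xi)\chi$, where $B(\xi)$ is bounded on each $H^k(\T)$ and holomorphic in $\xi\notin b\Z$.

Let $\xi_0$ vary in a small disc around $\varepsilon e^{i\alpha}$, with $\varepsilon$ small, and take the initial value from the convergent series. The real vector field $p\partial_\phi$ generates a strongly continuous group on $H^k(\T)$. Duhamel iteration therefore gives a unique smooth solution for all $r\ge0$, holomorphic in $\xi_0$. For small $r$ it coincides with the series. By uniqueness it depends only on $\xi_0+re^{i\alpha}$. This continues $\Phi$, and hence $g$, to a half-strip around the ray.
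\end{proof}

\subsection{Summability for $\Re c>13$}

\begin{prop}\label{penergy}
If $\Re b^2<0$ and $|\alpha|<\pi/4$, then $\|\Phi(\cdot,re^{i\alpha})\|_{H^1}\le Ce^{Cr}$, locally uniformly in $\alpha$.
\end{prop}

\begin{proof}
Let $\xi=re^{i\alpha}$ with $r\ge\varepsilon$. Then
\[
\frac rm=-\frac{b^2}{|b|}\cos^2\tfrac\phi2+|b|e^{-2i\alpha}\sin^2\tfrac\phi2
\]
has positive real part. So $\Re m\ge r/C$ and $|m|+|m'|\le Cr$. The identity $\Re\int\bar\Phi\chi=\int\Re m\,|\Phi|^2$ gives $r\|\Phi\|\le C\|\chi\|$, and hence $\|\Phi'\|\le C\|\chi\|$.

Multiply \eqref{chi} by $\bar\chi$, integrate and take real parts. The first term on the right contributes $O(\|\chi\|^2)$ after integration by parts, and the last two have norm $O(\|\chi\|)$. For the second term,
\[
-\Re\int\bar\chi\,pm\Phi'=-\int p\,\Re m\,|\Phi'|^2+\frac12\int\bigl(p|m|^2\bigr)'|\Phi|^2\le Cr^2\|\Phi\|^2\le C\|\chi\|^2 .
\]
Thus $\partial_r\|\chi\|^2\le C\|\chi\|^2$, and the claim follows.
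\end{proof}

Evaluation at $\phi=0$ proves Theorem \ref{thA}(ii) for $\Re c>13$ and $|\alpha|<\pi/4$. Here and in Section \ref{sec3}, the opposite directions follow from the symmetry $(\nu,\theta_*,\xi)\mapsto(-\nu,-\theta_*,-\xi)$.

We record one more consequence. Suppose $\frac\pi4<\arg b<\frac{3\pi}4$ and choose $\alpha=\frac\pi2-\arg b$, so that $\varkappa=i$. Then
\begin{equation}\label{psib}
\psi^b(\phi,t)=t\int_0^{\infty e^{i\alpha}}e^{-t\xi}\Phi(e^{i\phi},\xi)\,d\xi
\end{equation}
is an $H^1(\T)$-valued holomorphic solution of \eqref{bpz} in a half-plane $\Im(t/b)<-C$. Rotating the contour shows that $\psi^b(0,t)=\cS_0(t)$ for large $t$ with $|\arg t|\le\pi/8$.

\section{Summability for $\Re c\le13$, $c\notin(-\infty,1]$}\label{sec3}

\subsection{Two estimates}

Let $b$ range over a compact subset of the upper half-plane. On $x=e^{i\phi}$, equation \eqref{bpz} is $\cL_b\psi=0$, where
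\[
\cL_b\psi=\partial_t\psi+ib\psi'-\frac{b^2}t\bigl(p\psi''+\ell_1\psi'+\ell_0\psi\bigr).
\]
Here $\ell_0,\ell_1$ are trigonometric polynomials and $\ell_1(0)=0$. Fix $\delta>0$. In this subsection all values of $t$ lie in the region
\begin{equation}\label{region}
\Im(t/b)\le-\delta|t|,\qquad|t|\ge R,
\end{equation}
with $R$ large. The first lemma recovers a solution from its value at $\phi=0$.

\begin{lemma}\label{lside}
There are constants $r_0,C$ and a linear map $f\mapsto I_bf(t)\in H^1(\T)$, defined on bounded holomorphic functions on the disc $|t'-t|<r_0$, with the following properties. All suprema are taken over this disc.
\begin{enumerate}
\item[(a)] $I_bf(t)$ is holomorphic in $(t,b)$, equals $f(t)$ at $\phi=0$, and satisfies $\|I_bf(t)\|_{H^1}\le C\sup|f|$.
\item[(b)] Let $\psi$ be a bounded $H^1(\T)$-valued holomorphic function on the disc such that $\cL_b\psi=\mathsf e$ is continuous and bounded. Put $f=\psi(0,\cdot)$. Then $\|I_bf(t)-\psi(\cdot,t)\|_{H^1}\le C\sup|\mathsf e|$.
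\end{enumerate}
\end{lemma}

\begin{proof}
On $0<\phi<2\pi$, that is for $y\in\R$, the equation $\cL_b\psi=\mathsf e$ reads
\[
\partial_y\psi'=(it/b-\ell_1)\psi'+F,\qquad F=tb^{-2}(\partial_t\psi-\mathsf e)-\ell_0\psi .
\]
For large $R$ we have $\Re(it/b-\ell_1)\ge\delta|t|/2$. The nonzero homogeneous solutions grow exponentially as $y\to+\infty$, so they are not in $L^2(d\phi)$. Hence
\[
\psi'(y)=-\int_y^\infty\exp\Bigl(-\int_y^{y_1}(it/b-\ell_1)\Bigr)F(y_1)\,dy_1,\qquad
\psi(\phi)=f-\int_\phi^{2\pi}\psi' .
\]
Write this as $\psi=f+K\psi+\tilde K\mathsf e$. The kernel of the first integral has mass $O(1/|t|)$. Therefore $K\psi$ and $\tilde K\mathsf e$ vanish at $\phi=2\pi$, and
\begin{equation}\label{Kest}
|(K\psi)'(\phi,t)|\le C\max_{\phi_1\ge\phi}\bigl(|\partial_t\psi|+|\psi|\bigr)(\phi_1,t),\qquad
|(\tilde K\mathsf e)'|\le C\sup|\mathsf e| .
\end{equation}

Consider $K$ on functions that are continuous in $\phi\in[0,2\pi]$ and holomorphic in $t$. Apply Cauchy's inequality on $k$ nested discs. This shows that the norm of $K^k$, as a map from bounded functions on the disc of radius $r_0$ to those on the disc of radius $r_0/2$, is at most
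\[
(2\pi C)^k(1+2k/r_0)^k/k! .
\]
This is $O(2^{-k})$ if $r_0$ is large. So $Jf=\sum_kK^kf$ converges. By \eqref{Kest}, $Jf$ and $(Jf)'$ are bounded at the center by $C\sup|f|$. Define the periodic function
\[
I_bf=Jf-\Bigl(1-\frac\phi{2\pi}\Bigr)\bigl(Jf|_{\phi=0}-f\bigr).
\]
Then (a) holds. In (b) we have $\psi-Jf=\sum_kK^k\tilde K\mathsf e$. At the center, this function and its $\phi$-derivative are $O(\sup|\mathsf e|)$. Since $\psi(0,\cdot)=f$, so is the correction term in $I_bf$.
\end{proof}

The second lemma propagates a solution in the direction $-i/b$.

\begin{lemma}\label{lprop}
Let $s\ge0$, and let the segment from $t+is/b$ to $t$ lie in \eqref{region}. Along this segment, the equation $\cL_b\psi=\mathsf e$, with initial value $\psi_0\in H^1(\T)$ at $t+is/b$ and continuous $H^1$-valued $\mathsf e$, has a unique solution in $L^\infty(H^1)\cap W^{1,\infty}(H^{-1})$. If $d$ is the distance of the segment from $0$, then
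\[
\|\psi(\cdot,t)\|_{H^1}\le Ce^{Cs/d}\bigl(\|\psi_0\|_{H^1}+s\sup\|\mathsf e\|_{H^1}\bigr).
\]
For $\mathsf e=0$, the endpoint value $U_b(t,s)\psi_0$ is holomorphic in $(t,b)$.
\end{lemma}

\begin{proof}
On the path $t_\tau=t+i(s-\tau)/b$, $0\le\tau\le s$, the equation is
\[
\partial_\tau\psi=-\psi'+\zeta\,(p\psi''+\ell_1\psi'+\ell_0\psi)-ib^{-1}\mathsf e,\qquad\zeta=-ib/t_\tau .
\]
By \eqref{region}, $\Re\zeta\ge|\zeta|/C$. Also $|p'|+|\ell_1|\le C\sqrt p$. Integration by parts gives
\begin{align*}
\Re\,\zeta\!\int\bar\psi\,(p\psi''+\ell_1\psi'+\ell_0\psi)
&\le-\Re\zeta\,\|\sqrt p\,\psi'\|^2+C|\zeta|\,\|\psi\|\bigl(\|\sqrt p\,\psi'\|+\|\psi\|\bigr)\\
&\le C|\zeta|\,\|\psi\|^2 .
\end{align*}
The term $-\psi'$ contributes nothing. This $L^2$ estimate is valid in the stated class and proves uniqueness.

The equation for $\psi'$ has the same form, with $\ell_1+p'$ and $\ell_0+\ell_1'$ in place of $\ell_1$ and $\ell_0$, and with an extra term $\zeta\ell_0'\psi$. This yields the $H^1$ bound for the Galerkin approximations by trigonometric polynomials, uniformly in their degree. They converge weakly to a solution. They are holomorphic in $(t,b)$, and hence so is their limit.
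\end{proof}

Combine the two constructions into the scalar operator
\[
\cP_{b,s}f(t)=\bigl[U_b(t,s)\,I_bf(t+is/b)\bigr]_{\phi=0}.
\]
Suppose that the $r_0$-neighborhood of the segment lies in \eqref{region}, at distance $d$ from $0$, and that $s\le Cd$. Then
\begin{equation}\label{Pbound}
|\cP_{b,s}f(t)|\le C\sup_{|t'-t-is/b|<r_0}|f(t')| .
\end{equation}
Put $\cD^{[N]}=\sum_{k\le N}\cD_kt^{-k}$. By \eqref{rec}, $\cL_b\sum_{k\le N}\psi_kt^{-k}=bV\psi_{N+1}\,t^{-N-1}$. So Proposition \ref{pformal} and the two lemmas give
\begin{equation}\label{Perr}
|\cP_{b,s}\cD^{[N]}(t)-\cD^{[N]}(t)|\le M^NN!\,d^{-N},\qquad N\ge1,
\end{equation}
with $M$ independent of $N$.

\subsection{Alternating the two equations}

Fix $\beta_0=\varrho e^{i\omega}$ with $0<\omega\le\pi/4$. Let $\beta$ vary in a small connected neighborhood $\mathcal U$ of the arc $\{\varrho e^{i\omega_1}:\omega\le\omega_1\le\pi/2\}$, and keep $\Delta_0,\Delta_t,\theta_*,\nu$ fixed. Put
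\[
b_1=\beta,\qquad b_2=-1/\beta .
\]
Let $\mathcal C$ be the open cone $|\arg t|<\omega/2$, and let $\Sigma_R=R+\mathcal C$. For suitable $\delta$ and $R$, the set $\Sigma_R$ lies in \eqref{region} for both $b_1$ and $b_2$ and all $\beta\in\mathcal U$.

For a constant $\kappa>1$, define
\[
\cQ_j=\cP_{b_1,\varrho\kappa^j}\,\cP_{b_2,\kappa^j/\varrho},\qquad
z_j=\Bigl(\frac{i\varrho}{b_1}+\frac i{\varrho b_2}\Bigr)\frac{\kappa^j-1}{\kappa-1}.
\]
On the arc, the bracket equals $2\sin\omega_1>0$. We can therefore choose $\mathcal U$ small and $\kappa$ close to $1$ so that $z_j\in\overline{\mathcal C}$ and $\operatorname{dist}(z_j,\partial\mathcal C)\ge6(\kappa^j-1)$ for all $j$.

In the evaluation of $\cQ_0\cdots\cQ_jf(t)$, the factor $\cQ_j$ involves only points within distance $4\kappa^j+(2j+2)r_0$ of $t+z_j$. If $R_1$ is large and $t\in\Sigma_{R_1}$, all these points lie in $\Sigma_R$ and have modulus at least $(|t|+\kappa^j)/C$. Hence \eqref{Pbound} and \eqref{Perr} apply at every step, and
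\[
\bigl|\cQ_0\cdots\cQ_{j-1}(\cQ_j-1)\cD^{[N]}(t)\bigr|\le C^jM^NN!\,(|t|+\kappa^j)^{-N}.
\]
Fix $N_0\ge1$ with $\kappa^{N_0}>2C$. For $N\ge N_0$ the right side is summable in $j$. So the limit
\[
D(t)=\lim_{j\to\infty}\cQ_0\cdots\cQ_j\cD^{[N]}(t)
\]
exists and is holomorphic in $(t,\beta)\in\Sigma_{R_1}\times\mathcal U$. By \eqref{Pbound}, the limit is unchanged when $\cD^{[N]}$ is replaced by a holomorphic function that differs from it by $O(t^{-N_0})$. In particular it does not depend on $N$, and
\begin{equation}\label{gevrey}
|D(t)-\cD^{[N]}(t)|\le M^NN!\,|t|^{N_0-N},\qquad N\ge N_0 .
\end{equation}

\begin{lemma}\label{lexact}
There is $R_2$ such that, for all $\beta\in\mathcal U$, $b\in\{b_1,b_2\}$ and $s\ge0$,
\begin{equation}\label{exact}
U_b(t,s)\,I_bD(t+is/b)=I_bD(t)\qquad\text{whenever}\quad t,\ t+is/b\in\Sigma_{R_2}.
\end{equation}
\end{lemma}

\begin{proof}
First let $\beta\in\mathcal U$ satisfy $\Re\beta^2<0$. The functions \eqref{psib} solve $\cL_b\psi^b=0$ for both values of $b$, and both equal $\cS_0$ at $\phi=0$. By the two lemmas, for large $t$,
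\[
I_b\cS_0=\psi^b,\qquad U_b(t,s)\psi^b(\cdot,t+is/b)=\psi^b(\cdot,t).
\]
Thus $\cQ_j\cS_0=\cS_0$. Since $\cS_0-\cD^{[N_0]}=O(t^{-N_0})$, it follows that $D=\cS_0$. So \eqref{exact} holds for these $\beta$ and large $t$.

For $0\le s\le1$ and $R_2$ large, both sides of \eqref{exact} are holomorphic on the connected set $\Sigma_{R_2}\times\mathcal U$. They therefore agree there. The general case follows by subdividing the segment, because $\Sigma_{R_2}$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}(ii) for $0<\omega\le\pi/4$]
Set $\beta=\beta_0$ and fix a small $\eta>0$. Let $t$ be large, with $-\frac\pi2-\omega+\eta\le\arg t\le0$. The half-line $t+is/b_1$ has direction $\frac\pi2-\omega$. It reaches the positive real axis at some $s\le C|t|$, and it stays at distance at least $|t|/C$ from $0$. Since $\omega\le\pi/4$, the corresponding segment lies in \eqref{region} for a suitable $\delta$.

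Define $D(t)=\cP_{b_1,s}D(t)$. By \eqref{exact}, this value is the same for every $s$ with $t+is/b_1\in\Sigma_{R_2}$. We have thus extended $D$ holomorphically. Writing
\[
D-\cD^{[N]}=\cP_{b_1,s}\bigl(D-\cD^{[N]}\bigr)+(\cP_{b_1,s}-1)\cD^{[N]},
\]
we see from \eqref{Pbound} and \eqref{Perr} that \eqref{gevrey} persists with a larger $M$. The sector $0\le\arg t\le\frac\pi2+\omega-\eta$ is treated in the same way with $b_2$.

Use \eqref{gevrey} with $N+N_0$ in place of $N$, together with $|\cD_k|\le C^kk!$. This gives
\[
|D(t)-\cD^{[N-1]}(t)|\le M^NN!\,|t|^{-N},\qquad N\ge1,
\]
for large $t$ with $|\arg t|\le\frac\pi2+\omega-\eta$. By the Watson--Nevanlinna theorem \cite[Chapter 5]{Lo}, such an estimate implies that $g$ has at most exponential growth on closed subsectors of $|\arg\xi|<\omega-\eta$, and that $D=\cS_0$. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Summability and analytic confluence for $c\le1$}\label{sec4}

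Now $\beta>0$. Put $A=\Lambda+2\nu$ and $q=(1-t/\Lambda)^{-1}$. Applying \eqref{braid} and then \eqref{agt} to \eqref{RL} gives
\begin{equation}\label{Rq}
R_\Lambda(t)=(1-q)^\gamma\sum_{n\ge0}f_n(A)\,q^n,\qquad f_n(A)=\sum_{|\lambda|+|\mu|=n}\mathcal F_{\lambda\mu}.
\end{equation}
The exponent $\gamma=2\nu^2-\frac{\theta_*^2}2+2(\theta_t-\frac Q2)(\theta_0-\frac Q2)$ does not depend on $\Lambda$. In $\mathcal F_{\lambda\mu}$ we now have $2\sigma=A$ and
\[
P(w)=\bigl((w+\theta_t)^2-\tfrac14(\Lambda-\theta_*)^2\bigr)\bigl((w+\theta_0)^2-\tfrac14(\Lambda+\theta_*)^2\bigr).
\]
Consequently
\begin{equation}\label{masses}
P(w\pm\sigma)=(w+m_1^\pm)(w+m_2^\pm)(w\pm A+m_3^\pm)(w\pm A+m_4^\pm),
\end{equation}
with constants $m_j^\pm$ independent of $A$. The $f_n$ are rational functions of $A$ with only real poles.

\subsection{A uniform bound for the instanton sum}

\begin{prop}\label{pnek}
Put $L=\log(n+2)$. There is a constant $C$ such that, for all $n\ge1$,
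\[
|f_n(A)|\le e^{CL^3+Cn/|\Im A|}\quad\text{if }A\notin\R,\qquad\quad
|f_n(A)|\le e^{CL^3}\quad\text{if }|A|\ge Cn .
\]
\end{prop}

\begin{proof}
Draw the box $(i,j)$ in the $(X,Y)$-plane as $[\frac{j-1}\beta,\frac j\beta]\times[(i-1)\beta,i\beta]$. It has unit area, and $X-Y=w_\square$ at its center. Let $h_\lambda(x)\,dx$ be the image of the area measure of $\lambda$ under the map $x=X-Y$. Let $d_\lambda$ be the number of diagonal boxes of $\lambda$. Then $h_\lambda$ is compactly supported, and
\[
h_\lambda\ge0,\qquad\int h_\lambda=|\lambda|,\qquad|h_\lambda'|\le1,\qquad h_\lambda(0)\ge d_\lambda/C .
\]
With $\hat h(k)=\int h(x)e^{ikx}dx$, define for $0<\ell\le\infty$
\[
E_\ell(\lambda)=\int_0^\infty k\,(1-e^{-k\ell})\,|\hat h_\lambda(k)|^2\,dk .
\]

\emph{Step 1: the factors attached to one diagram.}
Parameterize the boundary of $\lambda$ by $x$. The indicator function of its vertical steps is $\mathbf 1_{x<0}-h'_\lambda(x)$. A point of $\lambda$ corresponds to a horizontal step at $x_1$ and a vertical step at $x_2>x_1$, and its hook length is $x_2-x_1$. Expanding the product of the two indicator functions gives the hook integral
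\begin{equation}\label{hook}
2\iint_\lambda\log\frac{\mathrm{hook}}{|X-Y|}\,dX\,dY=-\iint h'_\lambda(x)h'_\lambda(y)\log|x-y|\,dx\,dy=E_\infty(\lambda).
\end{equation}
A box contributes the two factors $\beta^{-1}a+\beta(l+1)$ and $\beta^{-1}(a+1)+\beta l$ to $Z_{\lambda\lambda}(\frac Q2)$. The logarithm of each is at least $\iint_\square\log\mathrm{hook}-C/(1+a+l)$. Likewise,
\[
\log|w_\square+m_j^\pm|\le\iint_\square\log|X-Y|+\frac C{1+|w_\square|}.
\]
These errors sum to $O(L)$ over any row or column, and $\lambda$ is covered by $d_\lambda$ rows and $d_\lambda$ columns. So \eqref{hook} yields
\begin{equation}\label{diag}
\Bigl|Z_{\lambda\lambda}(\tfrac Q2)^{-1}\prod_{\square\in\lambda}(w_\square+m_1^\pm)(w_\square+m_2^\pm)\Bigr|\le e^{-E_\infty(\lambda)+Cd_\lambda L}.
\end{equation}

\emph{Step 2: the factors depending on $A$.}
We use the standard product form of $Z_{\lambda\mu}$ (see \cite[Section 2]{NY}):
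\[
\begin{gathered}
Z_{\lambda\mu}(\theta)=\prod_{\square\in\lambda}(w_\square+\theta)\prod_{\square'\in\mu}(w_{\square'}-\theta)
\prod_{\square\in\lambda,\,\square'\in\mu}S(\theta+w_\square-w_{\square'}),\\
S(w)=\frac{w^2-\frac14(\beta+\beta^{-1})^2}{w^2-\frac14Q^2}.
\end{gathered}
\]
Let $\ell=|\Im A|>0$. Divide the last two factors of \eqref{masses} by the linear factors of $Z_{\lambda\mu}(A\pm\frac Q2)$. Each ratio has modulus at most $1+C/\ell$, so their product is at most $e^{Cn/\ell}$.

It remains to bound the product $\Xi$ of all the factors $S^{-1}$. For $w\notin\R$, direct integration shows that $\log|S(w)|=-\Re\iint(w+X-Y)^{-2}dX\,dY$, the integral being over a box centered at the origin. Hence
\[
\log|\Xi|=\Re\sum_\pm\sum_{\square'\in\mu}H\bigl(w_{\square'}\pm\tfrac Q2\bigr),\qquad
H(y)=\int\frac{h_\lambda(x)\,dx}{(A+x-y)^2}.
\]
Integration by parts gives $|H'(y)|=\bigl|\int h_\lambda'(x)(A+x-y)^{-2}dx\bigr|\le\pi/\ell$. The double sum thus equals $2\int h_\mu H+O(n/\ell)$. For $\Im A>0$ we have $(A+x)^{-2}=-\int_0^\infty ke^{ik(A+x)}dk$, and the case $\Im A<0$ is its conjugate. Therefore
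\[
2\Bigl|\int h_\mu H\Bigr|\le\int_0^\infty ke^{-k\ell}\bigl(|\hat h_\lambda|^2+|\hat h_\mu|^2\bigr)\,dk .
\]
Together with \eqref{diag}, this gives
\begin{equation}\label{term}
|\mathcal F_{\lambda\mu}|\le e^{Cn/\ell}\;e^{-E_\ell(\lambda)+Cd_\lambda L}\;e^{-E_\ell(\mu)+Cd_\mu L}.
\end{equation}
If instead $|A|\ge Cn$ with $C$ large, then each of the $2n$ ratios is $1+O(|A|^{-1})$, and each of the $O(n^2)$ factors $S^{-1}$ is $1+O(|A|^{-2})$. In that case \eqref{term} holds with $\ell=\infty$, up to a constant factor.

\emph{Step 3: summation.}
Write $d=d_\lambda$. Convolve $h_\lambda$ with a fixed Schwartz function of integral $1$ whose Fourier transform is supported in $[-1,1]$. Since $|h_\lambda'|\le1$, we get
\[
d\le C+C\int_0^1|\hat h_\lambda|\,dk .
\]
The interval $0<k<k_0=\varepsilon d/n$ contributes at most $\varepsilon d$ to this integral. On the rest we use the Cauchy--Schwarz inequality and $(1-e^{-x})^{-1}\le1+x^{-1}$. For a small fixed $\varepsilon$ and all $d$ larger than a constant, this gives
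\[
d^2\le CE_\ell(\lambda)\int_{k_0}^1\Bigl(\frac1k+\frac1{k^2\ell}\Bigr)dk\le CE_\ell(\lambda)\Bigl(L+\frac n{d\ell}\Bigr).
\]
So $E_\ell(\lambda)\ge C^{-1}\min(d^2/L,\,d^3\ell/n)$. Maximizing over $d$, we obtain for any fixed $C_1$
\[
C_1dL-E_\ell(\lambda)\le C\bigl(L^3+L^{3/2}(n/\ell)^{1/2}\bigr)\le C(L^3+n/\ell).
\]
For bounded $d$ this is also true, since $E_\ell\ge0$. There are at most $(n+1)^{2d}\le e^{2dL}$ diagrams of size at most $n$ with $d$ diagonal boxes. Summing \eqref{term} now proves the proposition.
\end{proof}

\subsection{Extrapolation in the instanton number}

The factor $e^{CL^3}$ is unbounded as $n\to\infty$. The next lemma removes it.

\begin{lemma}\label{lextra}
Let $\Omega=\{|\xi|<\varepsilon\}\cup\{\delta<|\arg\xi|<\pi-\delta\}$, with $\delta$ small. Let $g_n$, $n\ge1$, be holomorphic in $\Omega$ and satisfy
\[
|g_n(\xi)|\le\exp\bigl(C\log^3(n+2)+C|\xi|\bigr).
\]
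Suppose that $g_n(\xi)=\sum_mP_m(1/n)\,\xi^m$ near $0$, where $P_m$ is a polynomial of degree at most $m$. Then $g_\infty=\sum_mP_m(0)\xi^m$ extends holomorphically to $\Omega$, and $g_n\to g_\infty$ locally uniformly. Moreover,
\[
|g_n(\xi)|\le Me^{M|\xi|}\qquad\text{for}\quad2\delta\le|\arg\xi|\le\pi-2\delta,\quad1\le n\le\infty .
\]
\end{lemma}

\begin{proof}
Let $K\ge1$ and $N=4K^2$. Every point of $[0,1/N]$ is within $N^{-2}$ of a point $1/j$ with $N\le j\le N^2$. For a real polynomial $T$ of degree at most $K$, Markov's inequality on this interval gives $\max|T'|\le2K^2N\max|T|$. Hence
\[
\max_{[0,1/N]}|T|\le2\max_{N\le j\le N^2}|T(1/j)| .
\]
By the Hahn--Banach theorem, for each $n$ with $N\le n\le\infty$ there are real numbers $c_j$, $N\le j\le N^2$, with $\sum|c_j|\le2$ and $T(1/n)=\sum c_jT(1/j)$ for all such $T$. By linearity the same identity holds for complex $T$.

Put $g_{n,K}=\sum c_jg_j$ for these $n$, and $g_{n,K}=g_n$ for $n<N$. Then $g_{n,K}$ has the same Taylor coefficients as $g_n$ up to order $K$. Uniformly in $n$, it satisfies
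\[
|g_{n,K}(\xi)|\le\exp\bigl(C\log^3(K+2)+C|\xi|\bigr).
\]

Let $\mathfrak g_r$ be the Green function, with pole at $0$, of the star-shaped domain $\Omega\cap\{|\xi|<r\}$, where $r\ge\varepsilon$. The difference $g_{n,K+1}-g_{n,K}$ vanishes at $0$ to order at least $K+1$. By the Schwarz lemma,
\begin{equation}\label{schwarz}
|g_{n,K+1}(\xi)-g_{n,K}(\xi)|\le\exp\bigl(C\log^3(K+2)+Cr-K\mathfrak g_r(\xi)\bigr).
\end{equation}
So $g_{n,K}$ converges as $K\to\infty$, locally uniformly in $\Omega$, and the limit has the Taylor series of $g_n$. This continues $g_\infty$ to $\Omega$. It also shows that the $g_n$ are locally bounded uniformly in $n$. Their Taylor coefficients converge, so $g_n\to g_\infty$ by Vitali's theorem.

Finally, let $2\delta\le|\arg\xi|\le\pi-2\delta$ and take $r=2|\xi|+\varepsilon$. We have $\mathfrak g_r\ge\log2$ on the disc of radius $\varepsilon/2$. A Harnack chain of $O(\log(2+|\xi|))$ discs along the ray gives $\mathfrak g_r(\xi)\ge(2+|\xi|)^{-C}$. The sum of \eqref{schwarz} over $K$ is therefore at most $\exp\bigl(C|\xi|+C\log^3(2+|\xi|)\bigr)$, which is at most $Me^{M|\xi|}$.
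\end{proof}

\subsection{Proof of Theorem \ref{thA}(ii) for $c\le1$ and of Theorem \ref{thB}}

Write $R_\Lambda(t)=(1-q)\sum_nG_n(A)q^n$. The Taylor coefficients of $(1-q)^{\gamma-1}$ grow at most polynomially. So by \eqref{Rq}, the $G_n$ satisfy the bounds of Proposition \ref{pnek}.

Since $\Lambda/t=-q/(1-q)$, we can also write
\[
R_\Lambda(t)=\sum_{k\ge0}\rho_k(A)\Bigl(-\frac1A\cdot\frac q{1-q}\Bigr)^k,
\]
where $\rho_k(A)$ is $(A/\Lambda)^k$ times the coefficient of $t^{-k}$ in $R_\Lambda$. The function $\rho_k$ is rational, and by \eqref{formal} it tends to $\cD_k$ as $A\to\infty$. Thus $\rho_k(A)=\sum_{j\ge0}\rho_{kj}A^{-j}$ near infinity, with $\rho_{k0}=\cD_k$. Comparing the two expansions gives $G_n(A)=\sum_k\binom nk(-A)^{-k}\rho_k(A)$.

Define $g_n(\xi)=G_n(-n/\xi)$. Its Taylor coefficient of order $m$ is
\[
\sum_{k+j=m}(-1)^j\rho_{kj}\binom nkn^{-m}.
\]
This is a polynomial in $1/n$ of degree at most $m$, with constant term $\cD_m/m!$. For $A=-n/\xi$ we have $n/|\Im A|=|\xi|/|\sin\arg\xi|$, and $|A|\ge Cn$ when $|\xi|$ is small. Lemma \ref{lextra} therefore applies for every small $\delta>0$, with $g_\infty=g$. This proves Theorem \ref{thA}(ii) for $c\le1$.

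Now let $\Lambda\to\infty$ along $-e^{-i\alpha}\R_+$. By Proposition \ref{pnek}, the series \eqref{Rq} converges for $|q|<e^{-C/|\Lambda|}$. This is the domain stated in Theorem \ref{thB}. Put $\xi_n=-n/A$, so that $\arg\xi_n\to\alpha$. Then
\[
R_\Lambda(t)=(1-q)\Bigl(1+\sum_{n\ge1}g_n(\xi_n)\,q^n\Bigr).
\]
Uniformly in $n$ and for $t$ in a compact set,
\[
1-q=t(\xi_{n+1}-\xi_n)(1+o(1)),\qquad q^n=e^{-t\xi_n(1+o(1))}.
\]
By Lemma \ref{lextra}, $|g_n(\xi_n)|\le Me^{M|\xi_n|}$ and $g_n\to g$ locally uniformly. For $\Re(te^{i\alpha})>M$, the sum is thus a dominated Riemann sum, and it converges locally uniformly to $t\int_0^{\infty e^{i\alpha}}e^{-t\xi}g(\xi)\,d\xi=\cS_\alpha(t)$. \qed

\section{Discussion}

Theorem \ref{thA} covers every central charge, but three questions remain unanswered here.

First, we have not proved that the half-angle $\pi/4$ is optimal for $\Re c>13$. There is a heuristic reason to expect it. The factor $e^{t^2/32}$ in the real axis expansion of the Painlev\'e V tau function corresponds to $e^{-8\xi^2}$ in the Borel plane, and this grows exactly when $\cos2\alpha<0$. We also make no claim about the growth of $g$ in the sectors around the imaginary axis when $0<\omega<\pi/2$.

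Second, Theorem \ref{thB} is proved only for $c\le1$. The energy argument of Proposition \ref{pnek} requires real $\beta$. For other central charges, one could try to carry out Section \ref{sec3} at finite $\Lambda$.

Third, we have not identified the Borel sums with the integral transforms of confluent CBs of the 1st kind proposed in \cite{LNR,LR}. Theorem \ref{thA} gives the left side of that conjectural ``sliding move'' an independent analytic definition for all $c\notin(-\infty,1]$, which is the range in which the Ponsot--Teschner kernel is defined.

\end{document}
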